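\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{inner}{Assumption}
\newenvironment{namedassumption}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\K}{\mathcal{K}}
\numberwithin{equation}{section}

\title{Difference-in-Differences with Selection on Gains\\ into a Continuous Treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper asks when a difference-in-differences design reveals the effect of a marginal increase in treatment if units choose their dose according to what they gain from it. Dose-response functions may differ arbitrarily across units, and there is no instrument. Within a large class of optimizing selection rules, we show that average causal responses are identified in every population if and only if the rule is logit. The same condition is necessary and sufficient for root-$n$ estimation with bounded outcomes. Under logit selection, the average causal response is the slope of an exponential mean of outcome changes, whatever the cost of the dose. Pre-treatment outcomes identify the strength of selection under exclusion and relevance conditions. Under a completeness condition, they identify causal responses even when preferences are nonparametric.
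\end{abstract}

\section{Introduction}

Researchers who run a difference-in-differences (DiD) design with a continuous treatment often want to know what a little more treatment would do. Callaway, Goodman-Bacon and Sant'Anna (2025), henceforth CGBS, show that parallel trends cannot tell them. Neighboring dose groups differ in their dose, but they may also differ in what they would get from a common dose. The slope of the DiD curve therefore equals the average causal response plus a selection bias. CGBS remove the bias with a strong parallel trends assumption, which rules out selection on gains, and they warn that this assumption is often implausible. Indeed, students, firms and governments usually pick a dose because of what it will do for them.

This leaves a basic question open. \emph{Can causal responses be recovered when units do select on gains, and if so, under which selection rules?} We answer it without restricting the dimension or the shape of treatment effect heterogeneity.

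Our first result is constructive. Let $\Delta Y$ be the change in the outcome and $D$ the dose. Suppose that units choose by a logit rule that puts weight $\gamma$ on their own gains, net of an unknown cost. Then the average causal response of dose group $d$ is
\begin{equation}\label{eq:main}
 ACRT(d|d)=-\frac1\gamma\,\frac{\partial}{\partial d}\log \E\big[e^{-\gamma\Delta Y}\,\big|\,D=d\big].
\end{equation}
As $\gamma\to0$, this becomes the estimand that CGBS obtain under strong parallel trends. Equation \eqref{eq:main} is exact, although each unit's choice depends on a continuum of potential outcomes of which we see only one.

Our second result shows that $\gamma$ need not be assumed. Suppose that a pre-treatment variable, such as a unit's pre-trend, predicts causal responses but has no other bearing on the dose. Under a relevance condition that we show to be necessary and sufficient, $\gamma$ is the only value for which weighting by $e^{-\gamma\Delta Y}$ balances this variable across doses. With richer pre-treatment information, preferences over doses and outcomes can be an unknown function, and causal responses are still identified.

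Our third and main result explains why the logit appears. We consider all rules under which a unit maximizes its expected gain less a smooth convex cost of its dose distribution. The class includes mixed logit and the textbook model with random marginal costs. Even if the researcher knows the rule exactly, causal responses are identified in every population \emph{only if} the rule is logit. For every other rule, we construct two populations that generate identical data and have different causal responses. Bounding the outcomes does not rescue the other rules, since root-$n$ estimation then fails.

These results have limits. The logit is a substantive behavioral assumption, and our characterization gives no reason to think it true. It says that a researcher who prefers another rule in the class must restrict heterogeneity, bring more data, or settle for bounds. We provide bounds for departures from the logit, and sharp bounds for non-marginal changes in the dose.

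\medskip
\noindent\textbf{Related Literature:}
The selection problem we study was isolated by Fricke (2017) and CGBS. CGBS also give a one-sided bound when the sign of the bias is known, and Yu (2026) gives bounds when its size is restricted. Other continuous DiD methods use doses that already vary in the first period, together with units whose dose does not change (de Chaisemartin et al., 2022), rank restrictions (D'Haultf{\oe}uille, Hoderlein and Sasaki, 2023), or a stable copula (Chen, 2026). Florens et al.\ (2008) and Imbens and Newey (2009) allow selection on gains but need an instrument.

For Roy models with finitely many sectors, Heckman and Honor\'e (1990) establish the basic non-identification results. Bayer, Khan and Timmins (2011) and D'Haultf{\oe}uille and Maurel (2013) obtain identification without instruments from support, independence or separability conditions. The closest paper to ours is Wu and Xin (2024), who recover potential outcome distributions under a given selection rule. They have finitely many alternatives and conditionally independent potential outcomes. We have a continuum of doses and arbitrary dependence, and we characterize the rules that work.

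Several ingredients are borrowed. The reweighting in Theorem \ref{thm:logit}(b) is the invariant likelihood ratio property of Caplin and Dean (2013). It also resembles exponential tilting for missing data (Scharfstein, Rotnitzky and Robins, 1999). Recovering marginal effects from marginal distributions follows Hoderlein and Mammen (2007). A variable that predicts outcomes but is excluded from selection is used for sample selection by D'Haultf{\oe}uille (2010). The statement of our main theorem is modeled on Chamberlain (2010), who shows that the logit is exceptional in binary response panels. That model and its proofs are different from ours.

\section{Motivating Selection on Gains from an Economic Perspective}\label{sec:example}

Consider hospitals that decide how intensively to adopt a new technology. There are two types. At dose $d>0$, the outcome of the first type rises by $11+d$ and that of the second by $2d$. Untreated outcomes are constant, so parallel trends holds.

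The second type gains more at the margin and tends to choose more. Under a logit rule with $\gamma=1$, the odds that a hospital in dose group $d$ is of the second type are proportional to $e^{d}$. Suppose that they equal $e^{d-1}$. At $d=1$ the two types are equally common, and the average causal response is $3/2$. Yet
\[
 \E[\Delta Y|D=d]=11+d+(d-11)\frac{e^{d-1}}{1+e^{d-1}}
\]
has slope $-1$ there. Every hospital benefits from a higher dose, and the DiD curve says the opposite. By contrast,
\[
 -\log\E[e^{-\Delta Y}|D=d]=d+\log(1+e^{d-1})+\text{constant},
\]
whose slope at $d=1$ is $3/2$. The left-hand side can be computed without knowing the types, their number, or their costs.

\section{Baseline Case: A Chosen Dose with Two Periods}

Nobody is treated in period $1$. In period $2$, a unit either stays untreated or takes a dose in $I=[d_L,d_U]$, where $0<d_L<d_U<\infty$. Its potential outcome in period $t$ under dose $d$ is $Y_t(d)$. We call
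\[
 y(d)=Y_{2}(d)-Y_{1}(0),\qquad d\in I,
\]
the unit's \emph{outcome curve}. It is the sum of the unit's untreated trend and its treatment effect. Let $B=C^1(I)$, with norm $\|g\|=\sup|g|+\sup|g'|$. Integrals without a stated variable are Lebesgue integrals over $I$. All probabilities and expectations refer to the treated population unless we say otherwise.

\begin{assumption}[Sampling and No Anticipation]\label{a:1}
The data are independent draws of $(Y_1,Y_2,D)$, where $Y_1=Y_1(0)$ and $Y_2=Y_2(D)$. Thus $\Delta Y=Y_2-Y_1=y(D)$ for treated units.
\end{assumption}

\begin{assumption}[Continuous Treatment]\label{a:2}
The curve $y$ is a random element of $B$. Given $y$, the dose has a strictly positive density $K(\cdot|y)\in B$.
\end{assumption}

\begin{assumption}[Moments]\label{a:3}
$\E[e^{t\|y\|}]<\infty$ for every $t>0$.
\end{assumption}

Assumption \ref{a:3} allows bounded and Gaussian curves. Curves may cross, need not be monotone or concave, and may vary in infinitely many dimensions. We call $K$ the \emph{selection rule}. The dose has density $f(d)=\E[K(d|y)]$, and we always use the version $\E[g(y)|D=d]=\E[g(y)K(d|y)]/f(d)$ of the conditional expectation.

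\subsection{Parameters of Interest}

Our target is the average causal response of dose group $d$, as defined by CGBS, together with its weighted averages:
\[
 ACRT(d|d)=\E[y'(d)|D=d],\qquad \theta_\omega=\E[\omega(D)\,ACRT(D|D)].
\]
The weight $\omega$ belongs to $\mathcal T$, the set of smooth functions with compact support in $(d_L,d_U)$. The parameter $\theta_\omega$ is the first-order effect on mean outcomes of moving each unit from $D$ to $D+\epsilon\,\omega(D)$.

Our estimands are built from the \emph{exponential means}
\[
 C_t(d)=-\frac1t\log\E[e^{-t\Delta Y}|D=d]\quad(t>0),\qquad C_0(d)=\E[\Delta Y|D=d].
\]
Under parallel trends, $C_0(d)$ less the mean change among untreated units is the average treatment effect of dose group $d$, and $C_0'(d)-ACRT(d|d)$ is the local selection bias (CGBS, Theorems 3.1 and 3.2).

\subsection{Identification with Selection on Gains}

\subsubsection{Identification under logit selection}

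\begin{namedassumption}{LS}[Logit Selection]\label{a:LS}
For some $\gamma\ge0$ and some $b\in B$,
\[
 K(d|y)=\frac{e^{\gamma y(d)-b(d)}}{Z(y)},\qquad Z(y)=\int e^{\gamma y-b}.
\]
\end{namedassumption}

When $\gamma=0$, the dose is independent of the outcome curve. This is a distributional form of strong parallel trends across positive doses. When $\gamma>0$, units trade their own gains against the cost $b/\gamma$, and large values of $\gamma$ approach the Roy model. The rule arises from extreme value tastes over doses (Dagsvik, 1994) and from costly control of mistakes (Mattsson and Weibull, 2002). Rational inattention leads to the same form (Mat\v{e}jka and McKay, 2015).

Assumption \ref{a:LS} says nothing about who becomes treated, or about how the dose relates to the level $Y_1$. It is compatible with parallel trends. For example, both hold if units choose by a logit rule in their treatment effects and untreated trends are independent of effects and doses.

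Below, to \emph{weight} by a positive variable means to multiply the population law by that variable and normalize. Proofs are collected in Appendix \ref{app}.

\begin{theorem}\label{thm:logit}
Under Assumptions \ref{a:1}--\ref{a:3} and \ref{a:LS}:
\begin{itemize}
\item[(a)] $ACRT(d|d)=C_\gamma'(d)$ for every $d\in I$.
\item[(b)] After weighting by $e^{-\gamma\Delta Y}$, the dose is independent of the entire curve $y$. The dose then has density proportional to $e^{-b}$, and $y$ has the law $Q$ obtained by weighting its population law by $1/Z(y)$.
\end{itemize}
\end{theorem}

Part (b) says that an observable weight turns the data into a randomized experiment. The unobserved potential outcomes enter the choice only through $Z(y)$, which is the same at every dose. The experiment takes place in the artificial population $Q$. Part (a) returns to the actual members of dose group $d$, and this step relies on the dose being continuous.

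\begin{corollary}\label{cor:twfe}
Under the same assumptions, run the two-way fixed effects (TWFE) regression on treated units with unit weights $e^{-\gamma\Delta Y}$. The population coefficient on the interaction of $D$ with the period-2 dummy is
\[
 \int_I\lambda(l)\,\E_Q[y'(l)]\,dl,\qquad
 \lambda(l)=\frac{\Cov_\gamma(D,\mathbf 1\{D\ge l\})}{\Var_\gamma(D)},
\]
where the subscript $\gamma$ denotes weighted moments. Moreover, $\lambda\ge0$ and $\int\lambda=1$.
\end{corollary}

The weighted TWFE coefficient is thus a convex average of individual causal responses, with no selection bias. Its weights are hard to interpret, so we prefer $\theta_\omega$ as a summary.

\subsubsection{Identification with pre-treatment information}

Two periods generally cannot reveal $\gamma$ (see Section \ref{sec:bounds}). Suppose that we also observe a pre-treatment vector $X$, such as earlier changes in the outcome.

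\begin{namedassumption}{EX}[Exclusion from Selection]\label{a:EX}
$D$ is independent of $X$ given $y$.
\end{namedassumption}

This reverses the exclusion restriction for an instrument. The vector $X$ may be related to potential outcomes in any way, but it may predict the dose only through them. Define
\[
 \Gamma=\{t\ge0:\ D\text{ and }X\text{ are independent after weighting by }e^{-t\Delta Y}\},
\]
which the data determine, and let
\[
 r_t(d,X)=\frac{\E[y'(d)e^{-t\Delta Y}|X,D=d]}{\E[e^{-t\Delta Y}|X,D=d]}.
\]
We say that $X$ is \emph{relevant at $t$} if, for some $d$, $r_t(d,X)$ is not almost surely constant. Relevance at $0$ means that $X$ predicts causal responses within some dose group.

\begin{theorem}\label{thm:gamma}
Under Assumptions \ref{a:1}--\ref{a:3}, \ref{a:LS} and \ref{a:EX}:
\begin{itemize}
\item[(a)] $\Gamma=\{\gamma\}\cup\{t\ge0: X\text{ is not relevant at }t\}$. Hence $\Gamma=\{\gamma\}$ if and only if $X$ is relevant at every $t\ne\gamma$, and in that case $\gamma$ and $ACRT(d|d)$ are identified.
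\item[(b)] If $X$ is relevant at $0$, then $\Gamma$ has finitely many points in each bounded interval, and $\gamma=0$ if and only if $D$ is independent of $X$.
\end{itemize}
\end{theorem}

A simple sufficient condition for $\Gamma=\{\gamma\}$ is that $\Delta Y=g(X,D)+\varepsilon$, where $\varepsilon$ is independent of $X$ given $D$ and $g$ is not additively separable. In this case, two elements of $\Gamma$ would force $g$ to be separable.

CGBS observe that conventional pre-tests cannot tell parallel trends from strong parallel trends. Part (b) shows what a selection model adds. If pre-trends predict causal responses, then they are balanced across doses exactly when there is no selection on gains. If they are unbalanced, the weight that restores balance measures the selection. If no weight does, the model is rejected.

With more informative $X$, we can drop the assumption that utility is linear in the outcome.

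\begin{namedassumption}{NP}[Nonparametric Preferences]\label{a:NP}
$K(d|y)=e^{u(d,y(d))}/Z(y)$, where $Z(y)$ is a normalizing constant and $u$ is an unknown element of $\mathcal U$. Here $\mathcal U$ is the set of $u\in C^1(I\times\R)$ for which $(|u|+|\nabla u|)(d,z)/(1+|z|)$ is bounded.
\end{namedassumption}

This is a Luce (1959) rule: the odds between two doses depend only on those doses and on the unit's outcomes under them. Call $\tilde u\in\mathcal U$ \emph{balancing} if weighting by $e^{-\tilde u(D,\Delta Y)}$ makes $D$ uniform on $I$ and independent of $X$. The data determine which functions are balancing.

\begin{theorem}\label{thm:np}
Let Assumptions \ref{a:1}--\ref{a:3}, \ref{a:EX} and \ref{a:NP} hold. Suppose that, within each dose group $d$, the only integrable function of $(y(d),y'(d))$ with mean zero given $X$ is zero. Then $u$ is balancing, and every balancing $\tilde u$ satisfies
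\begin{equation}\label{eq:np}
 ACRT(d|d)=\frac1{f(d)}\,\frac{\partial}{\partial l}\left\{f(l)\,\E\left[e^{-\tilde u(l,\Delta Y)}\int_0^{\Delta Y}e^{\tilde u(d,z)}dz\ \middle|\ D=l\right]\right\}\bigg|_{l=d}.
\end{equation}
In particular, $ACRT(d|d)$ is identified.
\end{theorem}

The completeness condition involves only the level and slope of the curve at one dose. Two pre-treatment variables can therefore suffice even when heterogeneity is infinite-dimensional. For example, it holds if $X\in\R^2$ and, after weighting by $1/Z$, the vectors $X$ and $(y(d),y'(d))$ are jointly normal with a nonsingular cross-covariance matrix.

\subsection{Which Selection Rules Identify Causal Responses?}\label{sec:which}

One might expect every selection rule to have its own version of \eqref{eq:main}. We now show that this is false.

Consider a unit that picks the density $k$ of its dose to maximize $\int yk-\Omega(k)$, where $\Omega$ is strictly convex. This perturbed utility model is the natural general framework: with finitely many alternatives, it contains every additive random utility model with a smooth positive shock density (Hofbauer and Sandholm, 2002). The first-order condition is $y=a+V(k)$, where $a$ is a constant and $V$ is the gradient of $\Omega$. The map $V$ is the inversion of Hotz and Miller (1993), and we take it as the primitive. Let $B_0=\{h\in B:\int h=0\}$.

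\begin{namedassumption}{OS}[Optimizing Selection]\label{a:OS}
The set $\K$ is a nonempty convex set of strictly positive densities, open in $\{k\in B:\int k=1\}$. The map $V:\K\to B_0$ is continuously Fr\'echet differentiable, with derivative $\dot V_k$ at $k$. For every $k\in\K$, the form $(h_1,h_2)\mapsto\int h_1\dot V_kh_2$ is symmetric and positive definite on $B_0$. A unit with curve $y=a+V(k)$, where $a\in\R$ and $k\in\K$, has $K(\cdot|y)=k$.
\end{namedassumption}

Positive definiteness makes $V$ injective, so $K$ is well defined. The set $\K$ can be arbitrarily small, so the assumption covers any rule that has this form near a single curve. Appendix \ref{app:ex} verifies it for three families:
\begin{itemize}
\item[(i)] separable perturbations, $\Omega(k)=\int (ck+g(k))$, with $g$ smooth and $g''>0$;
\item[(ii)] random marginal costs, as in Card (2001), where the unit maximizes $y(d)-c(d)-Wd$ and $W$ is independent of $y$, with a smooth positive density on a compact interval;
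\item[(iii)] mixed logit, where $b$ in Assumption \ref{a:LS} is random, bounded in $B$ and independent of $y$, and $\gamma>0$.
\end{itemize}

The rule is \emph{logit} if there are $\sigma>0$ and $c\in B$ such that, for every $k\in\K$, $V(k)$ differs from $\sigma\log k+c$ by a constant. This is Assumption \ref{a:LS} with $\gamma=1/\sigma$ and $b=c/\sigma$.

A \emph{population} is any law for $(a,k)$ under which $\|k\|+\|V(k)\|$ is bounded. Let $\mathcal P_M$ be the set of populations with $|a|+\|k\|+\|V(k)\|\le M$ almost surely, and let
\[
 R_n(\omega,M)=\inf_{\hat\theta}\sup_{P\in\mathcal P_M}\E_P|\hat\theta-\theta_\omega(P)|
\]
be the minimax risk with $n$ treated units (zero if $\mathcal P_M$ is empty). The estimator may use full knowledge of $V$.

\begin{theorem}\label{thm:iff}
Let Assumptions \ref{a:1}, \ref{a:2} and \ref{a:OS} hold, and fix any $p\ge1$. The following are equivalent.
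\begin{itemize}
\item[(a)] The selection rule is logit.
\item[(b)] Identification: any two populations with $\E|a|^p<\infty$ that generate the same law of $(\Delta Y,D)$ have the same $ACRT(d|d)$ at every $d$.
\item[(c)] Root-$n$ estimation: $\sup_n\sqrt n\,R_n(\omega,M)<\infty$ for every $\omega\in\mathcal T$ and every $M$.
\end{itemize}
If the rule is not logit, then $\sqrt n\,R_n(\omega,M)\to\infty$ for some $\omega$ and $M$.
\end{theorem}

Parallel trends and an untreated group do not overturn the negative conclusions, because the counterexamples can be given untreated outcomes that are identically zero. The populations that violate (b) have $p$ finite moments but do not satisfy Assumption \ref{a:3}. Part (c) covers bounded outcomes.

The proof centers on a unit's contribution to the causal response,
\begin{equation}\label{eq:Theta}
 \Theta(k)=k\,V(k)',\qquad\text{for which}\qquad f(d)\,ACRT(d|d)=\E[\Theta(k)(d)].
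\end{equation}
Suppose that $\Theta$ is not affine in $k$. Then a mixture of two kinds of units responds differently from a single kind that has the same overall dose distribution. We show that heterogeneity in the level $a$ can hide this difference completely, even from the full joint distribution of outcomes and doses. A separate argument shows that root-$n$ estimation also forces $\Theta$ to be affine. Finally, the symmetry implied by optimization leaves only one affine possibility, $\Theta(k)=\sigma k'+c'k$, which is the logit.

\section{DiD estimators that correct for selection on gains}

Given $\gamma$, one can estimate $C_\gamma$ by a nonparametric regression of $e^{-\gamma\Delta Y}$ on $D$ among treated units. For the summary $\theta_\omega$, let $\ell=f'/f$, and write $\kappa_t(x)=(1-e^{-tx})/t$, with $\kappa_0(x)=x$. Define
\[
 \psi(C,\ell)=\omega(D)C'(D)-\{\omega'(D)+\omega(D)\ell(D)\}\,\kappa_\gamma\big(\Delta Y-C(D)\big).
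\]
At $\gamma=0$, this is the average derivative score of Newey and Stoker (1993). As in Chernozhukov et al.\ (2018), split the $n$ treated units into two halves and estimate $(C_\gamma,\ell)$ on each. Let $\hat\theta_\omega$ be the sample average of $\psi(\hat C,\hat\ell)$, where each unit uses the estimates from the other half. Write $\|\cdot\|_2$ for the $L^2$ norm.

\begin{theorem}\label{thm:est}
Let Assumptions \ref{a:1}, \ref{a:2} and \ref{a:LS} hold, with $\|y\|$ bounded. Suppose that $\hat C\in B$, that $\hat C$ and $\hat\ell$ are bounded by a constant, and that
\[
 \|\hat C'-C_\gamma'\|_2+\|\hat\ell-\ell\|_2=o_p(1),\qquad
 \|\hat C-C_\gamma\|_2\big(\|\hat C-C_\gamma\|_2+\|\hat\ell-\ell\|_2\big)=o_p(n^{-1/2}).
\]
Then $\sqrt n(\hat\theta_\omega-\theta_\omega)$ converges in law to $N\big(0,\Var\,\psi(C_\gamma,\ell)\big)$.
\end{theorem}

This result does not use knowledge of the cost function. When $\gamma$ is also unknown, Theorem \ref{thm:gamma} implies that the regression of a bounded function of $X$ on $D$, weighted by $e^{-t\Delta Y}$, has slope zero at $t=\gamma$. Collect the values of $t$ that a level-$\alpha_1$ test of this restriction does not reject, and take the union of the corresponding $1-\alpha_2$ intervals for $\theta_\omega$. By the union bound, asymptotic coverage is at least $1-\alpha_1-\alpha_2$, whether or not $X$ is relevant.

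\section{Extensions}

\subsection{Relaxing Logit Selection}

The exponential means remain informative when the rule is not logit. Let $s(d)=\partial\log K(d|y)/\partial d$ measure a unit's inclination toward higher doses.

\begin{theorem}\label{thm:relax}
Let Assumptions \ref{a:1} and \ref{a:2} hold, with $\|y\|$ and $\|\log K(\cdot|y)\|$ bounded. For every $t\ge0$,
\begin{equation}\label{eq:decomp}
 C_t'(d)=ACRT(d|d)+\underbrace{\Cov\Big(\kappa_t\big(\Delta Y-C_t(d)\big),\ s(d)-t\,y'(d)\ \Big|\ D=d\Big)}_{\text{remaining selection bias}}.
\end{equation}
Consequently, if $\E[s(d)|\Delta Y,D=d]$ is nondecreasing in $\Delta Y$ and $\E[s(d)-\bar\gamma y'(d)|\Delta Y,D=d]$ is nonincreasing in $\Delta Y$ for some $\bar\gamma\ge0$, then
\[
 C_{\bar\gamma}'(d)\le ACRT(d|d)\le C_0'(d).
\]
\end{theorem}

The two conditions say that units with better outcomes lean toward higher doses, but by no more than $\bar\gamma$ times their advantage in marginal gains. The upper bound is that of CGBS (Section 5.1). The lower bound shows that the logit is the extreme case within this nonparametric class.

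\subsection{Non-Marginal Changes in the Dose}\label{sec:bounds}

The average effect of moving dose group $d$ to a dose $l\ne d$ is $\E[y(l)|D=d]-C_0(d)$. Let $q(x,\cdot)$ be the quantile function of $\Delta Y$ given $D=x$, after weighting by $e^{-\gamma\Delta Y}$.

\begin{theorem}\label{thm:sharp}
Let Assumptions \ref{a:1}--\ref{a:3} and \ref{a:LS} hold with $\gamma$ given, and suppose that $q\in C^1(I\times[0,1])$. With two periods of data, the identified set for $\E[y(l)|D=d]$ is
\[
 \left[\frac{\int_0^1q(l,1-v)e^{\gamma q(d,v)}dv}{\int_0^1e^{\gamma q(d,v)}dv},\
 \frac{\int_0^1q(l,v)e^{\gamma q(d,v)}dv}{\int_0^1e^{\gamma q(d,v)}dv}\right].
\]
\end{theorem}

The interval is a single point when $\gamma=0$, but generally not otherwise. Under selection on gains, then, marginal effects are point identified while discrete effects are only bounded. The construction in the proof also reproduces the two-period data for any candidate value of $\gamma$ whose weighted quantile function is $C^1$. This is why Theorem \ref{thm:gamma} needs $X$.

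\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bayer, P., S. Khan and C. Timmins (2011). Nonparametric identification and estimation in a Roy model with common nonpecuniary returns. \emph{Journal of Business \& Economic Statistics} 29.
\item Callaway, B., A. Goodman-Bacon and P. Sant'Anna (2025). Difference-in-differences with a continuous treatment. arXiv:2107.02637, draft of December 31, 2025.
\item Caplin, A. and M. Dean (2013). Behavioral implications of rational inattention with Shannon entropy. NBER Working Paper 19318.
\item Card, D. (2001). Estimating the return to schooling: Progress on some persistent econometric problems. \emph{Econometrica} 69.
\item Chamberlain, G. (2010). Binary response models for panel data: Identification and information. \emph{Econometrica} 78.
\item Chen, Z. (2026). Changes-in-changes with a continuous treatment. arXiv:2612.32154.
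\item Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21.
\item Dagsvik, J. (1994). Discrete and continuous choice, max-stable processes, and independence from irrelevant attributes. \emph{Econometrica} 62.
\item de Chaisemartin, C., X. D'Haultf{\oe}uille, F. Pasquier, D. Sow and G. Vazquez-Bare (2022). Difference-in-differences for continuous treatments and instruments with stayers. arXiv:2201.06898.
\item D'Haultf{\oe}uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics} 154.
\item D'Haultf{\oe}uille, X., S. Hoderlein and Y. Sasaki (2023). Nonparametric difference-in-differences in repeated cross-sections with continuous treatments. \emph{Journal of Econometrics} 234.
\item D'Haultf{\oe}uille, X. and A. Maurel (2013). Inference on an extended Roy model, with an application to schooling decisions in France. \emph{Journal of Econometrics} 174.
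\item Florens, J.-P., J. Heckman, C. Meghir and E. Vytlacil (2008). Identification of treatment effects using control functions in models with continuous, endogenous treatment and heterogeneous effects. \emph{Econometrica} 76.
\item Fricke, H. (2017). Identification based on difference-in-differences approaches with multiple treatments. \emph{Oxford Bulletin of Economics and Statistics} 79.
\item Fuks, D. (1986). \emph{Cohomology of Infinite-Dimensional Lie Algebras}. Consultants Bureau.
\item Heckman, J. and B. Honor\'e (1990). The empirical content of the Roy model. \emph{Econometrica} 58.
\item Hoderlein, S. and E. Mammen (2007). Identification of marginal effects in nonseparable models without monotonicity. \emph{Econometrica} 75.
\item Hofbauer, J. and W. Sandholm (2002). On the global convergence of stochastic fictitious play. \emph{Econometrica} 70.
\item Hotz, V. J. and R. Miller (1993). Conditional choice probabilities and the estimation of dynamic models. \emph{Review of Economic Studies} 60.
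\item Imbens, G. and W. Newey (2009). Identification and estimation of triangular simultaneous equations models without additivity. \emph{Econometrica} 77.
\item Lax, P. (1954). Symmetrizable linear transformations. \emph{Communications on Pure and Applied Mathematics} 7.
\item Luce, R. D. (1959). \emph{Individual Choice Behavior}. Wiley.
\item Mat\v{e}jka, F. and A. McKay (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review} 105.
\item Mattsson, L.-G. and J. Weibull (2002). Probabilistic choice and procedurally bounded rationality. \emph{Games and Economic Behavior} 41.
\item Newey, W. and T. Stoker (1993). Efficiency of weighted average derivative estimators and index models. \emph{Econometrica} 61.
\item Scharfstein, D., A. Rotnitzky and J. Robins (1999). Adjusting for nonignorable drop-out using semiparametric nonresponse models. \emph{Journal of the American Statistical Association} 94.
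\item van der Vaart, A. (1991). On differentiable functionals. \emph{Annals of Statistics} 19.
\item Wu, F. and Y. Xin (2024). Estimating nonseparable selection models: A functional contraction approach. arXiv:2411.01799.
\item Yitzhaki, S. (1996). On using linear regressions in welfare economics. \emph{Journal of Business \& Economic Statistics} 14.
\item Yu, F. (2026). Two margins in difference-in-differences with a continuous treatment. arXiv:2609.09488.
\end{list}}

\appendix
\section{Proofs of Main Results}\label{app}

\subsection{Proofs of Results in Section 3.2}

In this subsection, every integrand and its derivative in the dose is bounded by a multiple of $e^{t\|y\|}$ for some $t$. Assumption \ref{a:3} therefore justifies differentiating under expectations, including conditional expectations given almost every value of $X$.

\subsection*{Proof of Theorem \ref{thm:logit}}
\begin{proof}
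For part (a), the case $\gamma=0$ is immediate from independence. For $\gamma>0$, Assumption \ref{a:LS} gives
\[
 f(d)=e^{-b(d)}\E[e^{\gamma y(d)}/Z],\qquad f(d)\,\E[e^{-\gamma\Delta Y}|D=d]=e^{-b(d)}\E[1/Z].
\]
Dividing one equation by the other, $\gamma C_\gamma(d)=\log\E[e^{\gamma y(d)}/Z]-\log\E[1/Z]$. Hence
\[
 C_\gamma'(d)=\frac{\E[y'(d)e^{\gamma y(d)}/Z]}{\E[e^{\gamma y(d)}/Z]}=\frac{\E[y'(d)K(d|y)]}{f(d)}=ACRT(d|d).
\]
For part (b), $e^{-\gamma y(d)}K(d|y)=e^{-b(d)}/Z(y)$ is a function of $d$ times a function of $y$.
\end{proof}

\subsection*{Proof of Corollary \ref{cor:twfe}}
\begin{proof}
The coefficient is $\Cov_\gamma(D,\Delta Y)/\Var_\gamma(D)$. As in Yitzhaki (1996), write $\Delta Y=y(d_L)+\int_I y'(l)\mathbf 1\{D\ge l\}dl$, and then apply Theorem \ref{thm:logit}(b). We have $\lambda\ge0$ because increasing functions of $D$ have nonnegative covariance. We have $\int\lambda=1$ because $\int_I\mathbf 1\{D\ge l\}dl=D-d_L$.
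\end{proof}

\subsection*{Proof of Theorem \ref{thm:gamma}}
\begin{proof}
After weighting by $e^{-t\Delta Y}$, the density of $D$ given $X=x$ is proportional to
\[
 m_t(d,x)=e^{-b(d)}\,\E[e^{(\gamma-t)y(d)}/Z\,|\,X=x].
\]
Thus $t\in\Gamma$ if and only if the function $\partial_d\log m_t(\cdot,x)$ is the same for almost every $x$. Now
\[
 \partial_d\log m_t(d,x)=-b'(d)+(\gamma-t)\,r_t(d,x),
\]
and $r_t$ is continuous in $d$. This proves part (a).

For part (b), suppose that $\Gamma\setminus\{\gamma\}$ contains a bounded sequence of distinct points $t_j$. Fix $d$. For almost every pair $(x,\tilde x)$, the difference $r_t(d,x)-r_t(d,\tilde x)$ is real analytic in $t\in\R$ and vanishes at every $t_j$. It therefore vanishes at $t=0$. Since $d$ was arbitrary, this contradicts relevance at $0$. The last claim is part (a) at $t=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:np}}
\begin{proof}
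Since $e^{-u(d,y(d))}K(d|y)=1/Z(y)$, the function $u$ is balancing. When $\tilde u=u$, the expression in braces in \eqref{eq:np} equals $\E[Z^{-1}\int_0^{y(l)}e^{u(d,z)}dz]$. Its derivative at $l=d$ is $\E[y'(d)K(d|y)]$, so \eqref{eq:np} holds for $u$.

Now let $\tilde u$ be any balancing function, and put $h=u-\tilde u$. For every bounded $\varphi$, the quantity $\E[\varphi(X)e^{h(d,y(d))}/Z]$ does not depend on $d$. Differentiating it gives
\[
 \E\Big[\varphi(X)\,e^{-\tilde u(d,y(d))}\big\{h_1(d,y(d))+h_2(d,y(d))\,y'(d)\big\}\ \Big|\ D=d\Big]=0,
\]
where subscripts denote partial derivatives. By completeness, the term in braces vanishes almost surely in dose group $d$. Since $K>0$, it vanishes almost surely in the population. Applying this at a countable dense set of doses and using continuity, we find that $d\mapsto h(d,y(d))$ is constant for almost every $y$. This constant can be absorbed into $Z(y)$. Hence Assumption \ref{a:NP} also holds with $\tilde u$ in place of $u$, and the first paragraph applies to $\tilde u$.
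\end{proof}

\subsection{Proofs of Results in Section \ref{sec:which}}

We prove Theorem \ref{thm:iff} through three lemmas about the continuous map $\Theta:\K\to C(I)$ in \eqref{eq:Theta}. Assumption \ref{a:OS} is maintained, and $A$ denotes a finite constant that may change from line to line. The calculation in the first lemma is akin to the classical description of the first cohomology of vector fields with values in functions (Fuks, 1986). We give a direct argument.

\begin{lemma}\label{lem:affine}
If $\Theta$ is affine on a nonempty open convex set $U\subseteq\K$, then there are $\sigma>0$ and $m\in C(I)$ such that $V(k)'=\sigma k'/k+m$ for all $k\in U$.
\end{lemma}

\begin{proof}
\emph{Step 1: Symmetry gives a linear identity.}
The set $U$ is open in a hyperplane that misses the origin. So $\Theta$ agrees on $U$ with a bounded linear map $\Lambda:B\to C(I)$. Differentiating $V(k)'=\Lambda k/k$ gives
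\[
 (\dot V_kh)'=\frac{\Lambda h}{k}-\frac{h\,\Lambda k}{k^2}.
\]
Take a smooth $k\in U$ and $\alpha,\beta\in\mathcal T$. Then $(\alpha k)'$ and $(\beta k)'$ lie in $B_0$, and integration by parts yields
\[
 \int(\beta k)'\,\dot V_k\big((\alpha k)'\big)=-\int\beta\Big\{\Lambda\big((\alpha k)'\big)-\Big(\alpha'+\frac{\alpha k'}k\Big)\Lambda k\Big\}.
\]
The left side is symmetric in $\alpha$ and $\beta$, and so is the term that contains $k'/k$. Therefore
\begin{equation}\label{eq:sym}
 \int\beta\Lambda\big((\alpha k)'\big)-\int\alpha\Lambda\big((\beta k)'\big)+\int(\alpha\beta'-\beta\alpha')\Lambda k=0.
\end{equation}
This identity is linear in $k$, and the smooth elements of $U$ span $C^\infty(I)$. It thus holds for all $k\in C^\infty(I)$. It also holds when $\Lambda$ is replaced by multiplication by any continuous function. Setting $m=\Lambda1$ and $Lk=\Lambda k-mk$, we conclude that $L$ satisfies \eqref{eq:sym} and that $L1=0$.

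\emph{Step 2: A pointwise identity.}
With $k=1$, \eqref{eq:sym} reads $\int\beta L(\alpha')=\int\alpha L(\beta')$. Apply this with $\beta k$ in place of $\beta$, and substitute the result in \eqref{eq:sym}:
\[
 \int\beta\big\{L\big((\alpha k)'\big)-kL(\alpha')-\alpha'Lk\big\}+\int\beta'\,\alpha Lk=0.
\]
So the continuous function in braces is the weak derivative of $\alpha Lk$. It follows that $Lk$ is $C^1$ on $(d_L,d_U)$ and that, on this interval,
\begin{equation}\label{eq:leib}
 L\big((\alpha k)'\big)=kL(\alpha')+2\alpha'Lk+\alpha(Lk)'\qquad(\alpha\in\mathcal T,\ k\in C^\infty(I)).
\end{equation}

\emph{Step 3: Solving the identity.}
Let $k\in\mathcal T$, and write $Jk=(Lk)'-L(k')$. The left side of \eqref{eq:leib} is symmetric in $\alpha$ and $k$. Exchanging them and subtracting gives
\[
 \alpha Jk-kJ\alpha=2(k'L\alpha-\alpha'Lk).
\]
Fix an interior point $d$, and choose $\alpha$ with $\alpha(d)=0$ and $\alpha'(d)=1$. Then
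\[
 Lk(d)=\sigma(d)k'(d)+\rho(d)k(d)\qquad(k\in\mathcal T),
\]
where $\sigma(d)=L\alpha(d)$ and $\rho(d)=J\alpha(d)/2$ do not depend on $k$. Taking $k$ to be locally constant and then locally linear shows that $\rho$ and $\sigma$ are $C^1$. Substituting this form in \eqref{eq:leib} leaves
\[
 2\alpha'\rho k+\alpha\sigma'k'+\alpha\rho'k=0.
\]
The values of $\alpha,\alpha',k,k'$ at a point are arbitrary. Hence $\rho=0$ and $\sigma$ is constant.

For a general $k\in C^\infty(I)$, put $g=Lk-\sigma k'$. Since $(\alpha k)'$ and $\alpha'$ lie in $\mathcal T$, \eqref{eq:leib} now reduces to $2\alpha'g+\alpha g'=0$ for all $\alpha$. So $g=0$. By density, $\Lambda k=\sigma k'+mk$ on $B$. Finally, $\int h\dot V_kh=\sigma\int h^2/k$ for $h\in B_0$, so $\sigma>0$.
\end{proof}

\begin{lemma}\label{lem:nonid}
If $\Theta$ is not affine on $\K$, then statement (b) of Theorem \ref{thm:iff} fails.
\end{lemma}

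\begin{proof}
By continuity, there are $k_1,k_2\in\K$, with midpoint $k_0$, such that
\begin{equation}\label{eq:gap}
 \Theta(k_0)\ne\tfrac12\Theta(k_1)+\tfrac12\Theta(k_2).
\end{equation}
One population will mix $k_1$ and $k_2$. The other will use a sequence of densities close to $k_0$, chosen to reproduce the data exactly.

\emph{Step 1: Notation and estimates.}
Let $\vartheta$ be a smooth, real, odd, $2\pi$-periodic function with $\vartheta(\xi)=\xi$ on $[-1,1]$. For real $x$, expand
\[
 e^{ix\vartheta(\xi)}-1=\sum_{m\in\mathbb Z}\eta_m(x)e^{im\xi}.
\]
Each $\eta_m$ is real because $\vartheta$ is odd, and $\eta_m(0)=0$. Put $r=p+2$. Repeated integration by parts in $\xi$ gives
\[
 |\eta_m'(x)|+|\eta_m''(x)|\le A(1+|m|)^{-r-2}\qquad(|x|\le1).
\]
Let $(\mu_n)_{n\in\mathbb Z}$ be probabilities proportional to $(1+|n|)^{-r}$. They satisfy $\mu_n/\mu_m\le(1+|m-n|)^r$.

Write $\bar g=g/\int g$. Choose a closed ball $\mathbb B\subset B$ centered at $k_0$ on which $\int g>0$, $\bar g\in\K$, and $g\mapsto V(\bar g)$ is bounded and Lipschitz. For small $\epsilon>0$, define
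\[
 N_m(g)=g\cdot\eta_m\big(\epsilon V(\bar g)\big)\in B,\qquad g\in\mathbb B\cup\{k_1,k_2\}.
\]
By the product and chain rules, both $\|N_m(g)\|$ and the Lipschitz constant of $N_m$ on $\mathbb B$ are at most $A\epsilon(1+|m|)^{-r-2}$, where $A$ does not depend on $\epsilon$, $m$ or $g$.

\emph{Step 2: A fixed point.}
For a sequence $(g_m)_{m\in\mathbb Z}$ in $\mathbb B$, consider the equations
\begin{equation}\label{eq:fp}
 g_m=k_0+\sum_n\frac{\mu_n}{\mu_m}\Big\{\tfrac12N_{m-n}(k_1)+\tfrac12N_{m-n}(k_2)-N_{m-n}(g_n)\Big\}.
\end{equation}
Give $\mathbb B^{\mathbb Z}$ the complete metric $\sup_m\|g_m-\tilde g_m\|$. By Step 1, the right side lies within $A\epsilon$ of $k_0$ and is Lipschitz with constant $A\epsilon$. For small $\epsilon$, the contraction mapping theorem gives a solution with $\sup_m\|g_m-k_0\|\le A\epsilon$.

Multiply \eqref{eq:fp} by $\mu_me^{im\xi}$ and sum over $m$. All series converge absolutely. Using the definition of $\eta_m$ and $k_0=(k_1+k_2)/2$, we obtain the following identity between functions on $I$:
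\begin{equation}\label{eq:fourier}
 \sum_n\mu_ne^{in\xi}\,g_n\,e^{i\epsilon\vartheta(\xi)V(\bar g_n)}
 =\sum_n\mu_ne^{in\xi}\,\frac12\sum_{j=1}^2k_j\,e^{i\epsilon\vartheta(\xi)V(k_j)}.
\end{equation}
At $\xi=0$, it says that $\sum_n\mu_ng_n=k_0$. Thus the numbers $\tilde\mu_n=\mu_n\int g_n$ are probabilities.

\emph{Step 3: The two populations.}
Let $\zeta$ be a random variable with all moments finite whose characteristic function vanishes outside $[-1,1]$. For example, take its density proportional to the squared modulus of the Fourier transform of a nonzero smooth function supported in $[-1/2,1/2]$. In both populations, set $a=(\nu+\zeta)/\epsilon$, where $\nu$ is an integer and $\zeta$ is independent of $(\nu,k)$.
\begin{itemize}
\item Under $P$, $\nu$ has law $\mu$ and, independently, $k$ equals $k_1$ or $k_2$ with equal probability.
\item Under $\tilde P$, $\nu$ has law $\tilde\mu$ and $k=\bar g_\nu$.
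\end{itemize}
Both are populations with $\E|a|^p<\infty$.

In each, $\epsilon\Delta Y=\nu+\zeta+\epsilon V(k)(D)$. For bounded $\varphi$, consider $\E[\varphi(D)e^{i\xi\epsilon\Delta Y}]$. When $|\xi|>1$, it is zero under both laws. When $|\xi|\le1$, it equals $\E[e^{i\xi\zeta}]$ times the integral of $\varphi$ against the right side of \eqref{eq:fourier} under $P$, and against the left side under $\tilde P$. So the two laws of $(\Delta Y,D)$ coincide, and $f=k_0$ in both.

However, $\E_P[\Theta(k)]=\frac12\Theta(k_1)+\frac12\Theta(k_2)$, whereas $\E_{\tilde P}[\Theta(k)]\to\Theta(k_0)$ uniformly as $\epsilon\to0$. By \eqref{eq:Theta} and \eqref{eq:gap}, the causal responses differ when $\epsilon$ is small.
\end{proof}

\begin{lemma}\label{lem:rootn}
Suppose that $\liminf_n\sqrt n\,R_n(\omega,M)<\infty$ for every $\omega\in\mathcal T$ and every $M$. Then $\Theta$ is affine near every $k_0\in\K$.
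\end{lemma}

\begin{proof}
Put $\delta_k=V(k)-V(k_0)$. Choose an open ball $U\subseteq\K$ around $k_0$ on which $\|\delta_k\|<1$. Choose $M$ so that $\mathcal P_M$ contains every law on $[-10,10]\times U$. Fix $\omega$, and write $\theta(k)=\int\omega\Theta(k)$. Since $U$ does not depend on $\omega$, it suffices to show that $\theta$ is affine on $U$.

\emph{Step 1: An unbiased estimator exists.}
This step follows the standard link between root-$n$ estimation and differentiability (van der Vaart, 1991). Record an observation as $(D,\Delta Y-V(k_0)(D))$. Let $\mathcal N$ be the linear space of signed measures for $(a,k)$ spanned by those that fix one $k\in U$ and give $a$ a bounded density $\chi$ supported in $[-9,9]$. Such a generator produces the observed density $k(d)\chi(z-\delta_k(d))$ on the rectangle $I\times[-10,10]$. For a signed measure $\tau$, let $p_\tau$ be its observed density, and let $\theta_\tau=\int\theta(k)\,d\tau$. We claim that
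\begin{equation}\label{eq:bdd}
 |\theta_\tau|\le A\|p_\tau\|_2\qquad(\tau\in\mathcal N).
\end{equation}

Suppose not. Let $P_0$ be the population with $k=k_0$ and $a$ uniform on $[-10,10]$. Its observed density is bounded away from zero and infinity on the rectangle. The total mass of $\tau$ is the integral of $p_\tau$, so its absolute value is at most a constant times $\|p_\tau\|_2$. Subtracting this multiple of $P_0$ and rescaling, we obtain, for any $T>0$, a signed measure $\tau$ of total mass zero with $\|p_\tau\|_2\le1$ and $|\theta_\tau|\ge T$.

Let $P_*$ be the equal mixture of $P_0$ and the normalized total variation measure of $\tau$. For large $n$, both $P_*$ and $P_*+n^{-1/2}\tau$ lie in $\mathcal P_M$. The $\chi^2$ divergence of the second observed law from the first is at most $A_0/n$, where $A_0$ depends only on $P_0$. The Kullback--Leibler divergence between the two samples is then at most $A_0$. The two-point bound gives $R_n(\omega,M)\ge e^{-A_0}T/(4\sqrt n)$ for all large $n$. As $T$ is arbitrary, this contradicts the hypothesis, and \eqref{eq:bdd} follows.

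By the Riesz representation theorem, there is a square-integrable $\phi$ on the rectangle with $\theta_\tau=\iint\phi\,p_\tau$ for all $\tau\in\mathcal N$. Let $\chi_0$ be a smooth density supported in $[-1,1]$, and put
\[
 \Phi(d,z)=\int_{-10}^{10}\phi(d,x)\chi_0(x-z)\,dx.
\]
For almost every $d$, $\Phi(d,\cdot)$ is smooth. Each of its derivatives is bounded, uniformly in $z$, by a square-integrable function of $d$. Choosing $\chi=\chi_0(\cdot-a)$ gives
\begin{equation}\label{eq:unb}
 \int_I\Phi\big(l,a+\delta_k(l)\big)\,k(l)\,dl=\theta(k)\qquad(|a|\le8,\ k\in U).
\end{equation}

\emph{Step 2: A differential equation in the level.}
Let $H=\{g\in L^2(I):\int gk_0=0\}$, with inner product $\langle g_1,g_2\rangle=\int g_1g_2k_0$. On the dense subspace $B\cap H$, define
\[
 Sg=\dot V_{k_0}(k_0g)-\int k_0\,\dot V_{k_0}(k_0g).
\]
This operator is bounded for the norm of $B$, and it is symmetric and positive for $\langle\cdot,\cdot\rangle$. An argument of Lax (1954) shows that it is also bounded for the norm of $H$. Indeed, if $\|g\|_H=1$, then symmetry and repeated use of the Cauchy--Schwarz inequality give
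\[
 \|Sg\|_H^{2^j}\le\|S^{2^j}g\|_H\le A\|S\|_B^{2^j}\|g\|.
\]
Taking roots and letting $j\to\infty$ gives $\|Sg\|_H\le\|S\|_B$. So $S$ extends to a bounded, self-adjoint, nonnegative operator on $H$. Let $s_0>0$ be its norm.

Let $w_a=\partial_z\Phi(\cdot,a)$ and $\dot w_a=\partial_z^2\Phi(\cdot,a)$. Differentiating \eqref{eq:unb} in $a$ gives
\[
 \int_I\partial_z\Phi\big(l,a+\delta_k(l)\big)\,k(l)\,dl=0.
\]
At $k=k_0$, this shows that $w_a\in H$, and hence that $\dot w_a\in H$. Now differentiate in $k$ at $k_0$, in the direction $k_0g$ with $g\in B\cap H$. The result is $\langle w_a,g\rangle+\langle\dot w_a,Sg\rangle=0$. Therefore
\begin{equation}\label{eq:ode}
 w_a+S\dot w_a=0\qquad(|a|\le8).
\end{equation}

Let $\Pi$ be the spectral measure of $S$. By \eqref{eq:ode}, $w_a$ has no component in the kernel of $S$. On the spectral subspace of each interval $[\epsilon,s_0]$ with $\epsilon>0$, it solves $\dot w_a=-S^{-1}w_a$. Hence
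\[
 w_a=\int_{(0,s_0]}e^{-(a+8)/x}\,d\Pi(x)\,w_{-8}.
\]
Equation \eqref{eq:ode} also shows that $\Phi_\infty=\Phi(\cdot,a)+Sw_a$ does not depend on $a$. Thus, for $|a|\le8$,
\[
 \Phi(\cdot,a)-\Phi_\infty=\Psi(a),\qquad\text{where}\quad\Psi(a)=-\int_{(0,s_0]}x\,e^{-(a+8)/x}\,d\Pi(x)\,w_{-8}.
\]
The last formula defines a holomorphic function on $\operatorname{Re}a>-8$, with values in the complexification of $H$. It satisfies $\|\Psi(a)\|_H\le Ae^{-\operatorname{Re}a/s_0}$.

\emph{Step 3: Sending the level to infinity.}
Fix $k\in U$. For $\operatorname{Re}a>-5$, define
\[
 F(a)=\sum_{j\ge0}\frac1{j!}\int\Psi^{(j)}(a)\,\delta_k^{\,j}\,k.
\]
Cauchy's estimate on circles of radius $2$ gives $\|\Psi^{(j)}(a)\|_H/j!\le A2^{-j}e^{-\operatorname{Re}a/s_0}$. Since $|\delta_k|<1$, the function $F$ is holomorphic, and $F(a)\to0$ as $a\to+\infty$.

Now fix a real $a\in(-1,1)$. By the same estimate, for almost every $l$, the series $\sum_j\Psi^{(j)}(a)(l)\,x^j/j!$ converges uniformly on $|x|\le1$. For almost every $l$, its sum equals $\Phi(l,a+x)-\Phi_\infty(l)$ at every rational $x\in[-1,1]$, and so at every $x\in[-1,1]$ by continuity. Setting $x=\delta_k(l)$ and using \eqref{eq:unb}, we get
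\[
 F(a)=\theta(k)-\int\Phi_\infty k\qquad(-1<a<1).
\]
So $F$ is constant, and its limit shows that the constant is zero. Hence $\theta(k)=\int\Phi_\infty k$ on $U$, which is affine in $k$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:iff}}
\begin{proof}
Under (a), $\Theta(k)=\sigma k'+c'k$. By \eqref{eq:Theta}, $ACRT(d|d)=\sigma f'(d)/f(d)+c'(d)$, which gives (b). Integration by parts gives $\theta_\omega=\E[\omega(D)c'(D)-\sigma\omega'(D)]$. The sample analog is a mean of bounded variables, which gives (c).

If (b) holds, then $\Theta$ is affine on $\K$ by Lemma \ref{lem:nonid}. Lemma \ref{lem:affine} then gives (a), with $c'=m$.

Finally, suppose that there are no $\omega$ and $M$ with $\sqrt n\,R_n(\omega,M)\to\infty$, as is the case under (c). By Lemmas \ref{lem:rootn} and \ref{lem:affine}, every point of $\K$ has a neighborhood on which $V(k)'=\sigma k'/k+m$ for some pair $(\sigma,m)$. This equation determines the pair uniquely on any open set. Since $\K$ is connected, the pair is the same everywhere, and (a) holds. This also proves the last claim.
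\end{proof}

\subsection{Proofs of Results in Sections 4 and 5}

\subsection*{Proof of Theorem \ref{thm:est}}
\begin{proof}
Condition on the half of the sample that produces $(\hat C,\hat\ell)$, and let $g=\hat C-C_\gamma$. By the definition of $C_\gamma$,
\[
 \E[\kappa_\gamma(\Delta Y-\hat C(D))|D]=\kappa_\gamma(-g(D))=-g(D)+O(g(D)^2).
\]
Theorem \ref{thm:logit} and integration by parts then give
\begin{align*}
 \E[\psi(\hat C,\hat\ell)]-\theta_\omega&=\int\omega g'f+\int(\omega'+\omega\hat\ell)gf+O(\|g\|_2^2)\\
 &=\int\omega(\hat\ell-\ell)gf+O(\|g\|_2^2)=o_p(n^{-1/2}).
\end{align*}
The same calculation with $g=0$ shows that $\E[\psi(C_\gamma,\ell)]=\theta_\omega$. By boundedness, the conditional second moment of $\psi(\hat C,\hat\ell)-\psi(C_\gamma,\ell)$ is $o_p(1)$. Chebyshev's inequality, applied to each half, shows that $\hat\theta_\omega$ differs from the sample mean of $\psi(C_\gamma,\ell)$ by $o_p(n^{-1/2})$. The central limit theorem completes the proof.
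\end{proof}

\subsection*{Proof of Theorem \ref{thm:relax}}
\begin{proof}
Take all moments given $D=d$. For a $C^1$ function $g$, differentiating $\E[g(y(d))K(d|y)]/f(d)$ shows that the derivative of $\E[g(\Delta Y)|D=d]$ is $\E[g'(\Delta Y)y'(d)]+\Cov(g(\Delta Y),s(d))$. The choice $g(z)=z$ gives \eqref{eq:decomp} for $t=0$. For $t>0$, let $\mu(d)=e^{-tC_t(d)}$. The choice $g(z)=e^{-tz}$ gives
\[
 \mu'(d)=-t\,\mu(d)\,ACRT(d|d)+\Cov\big(e^{-t\Delta Y},\,s(d)-ty'(d)\big).
\]
Dividing by $-t\mu(d)$ yields \eqref{eq:decomp}. The bounds follow because $\kappa_t$ is increasing, and two nondecreasing functions of $\Delta Y$ have nonnegative covariance.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:sharp}}
\begin{proof}
By Theorem \ref{thm:logit}(b), $q(x,\cdot)$ is the quantile function of $y(x)$ under $Q$, and
\[
 \E[y(l)|D=d]=\E_Q[y(l)e^{\gamma y(d)}]\big/\E_Q[e^{\gamma y(d)}].
\]
The rearrangement inequality gives the bounds.

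For sharpness, let $(U_1,U_2,U_3)$ be uniform on the unit sphere. For $\alpha\in[0,\pi]$, put
\[
 R(x)=\frac12\Big(1+U_1\cos\frac{\alpha(x-d)}{l-d}+U_2\sin\frac{\alpha(x-d)}{l-d}\Big),\qquad y(x)=q(x,R(x)).
\]
Each $R(x)$ is uniform on $[0,1]$, and $y$ is bounded in $B$. Let $Q_\alpha$ be the law of $y$. Take $e^{-b}$ to be the weighted density of the dose, and define the population by weighting $Q_\alpha$ by $Z(y)$. Under Assumption \ref{a:LS}, this population has the observed weighted law of $(\Delta Y,D)$, and hence also the observed unweighted law. Drawing $Y_1$ from its observed law given $(\Delta Y,D)$ matches the rest of the data.

At $\alpha=0$ we have $R(l)=R(d)$, and at $\alpha=\pi$ we have $R(l)=1-R(d)$. These choices attain the two endpoints. Continuity in $\alpha$ gives every value between them.
\end{proof}

\section{Verifying Assumption OS in the Examples}\label{app:ex}

We describe $V$ up to the constant that gives it integral zero, and we take $c\in B$.

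In family (i), $V(k)=c+g'(k)$. The form $\int h_1\dot V_kh_2=\int g''(k)h_1h_2$ is symmetric and positive definite.

In family (ii), let $q_W$ be the quantile function of $W$, and define $V$ by
\[
 V(k)'(d)=c'(d)+q_W\Big(\int_d^{d_U}k(l)\,dl\Big).
\]
If $y=a+V(k)$, then $y-c$ is strictly concave, and $D>d$ exactly when $W<y'(d)-c'(d)$. So $D$ has density $k$. Let $F_k$, $H_1$ and $H_2$ be the antiderivatives of $k$, $h_1$ and $h_2$ that vanish at $d_L$. Integration by parts gives $\int h_1\dot V_kh_2=\int q_W'(1-F_k)H_1H_2$, which is symmetric and positive definite. Here $\dot V_k$ is compact, whereas under the logit it is invertible. This rule is therefore never logit.

In family (iii), let $k_b$ be the logit density for curve $y$ and cost $b$, and let $k=\E_b[k_b]$. The map $y\mapsto k$ is smooth on $B$, with derivative
\[
 \mathcal Hh=\gamma\Big(kh-\E_b\Big[k_b\int k_bh\Big]\Big).
\]
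The first term is an invertible multiplication. The second is compact, because it factors through the embedding of $B$ in $C(I)$. So $\mathcal H$ is Fredholm of index zero. The form $\int h_1\mathcal Hh_2=\gamma\,\E_b[\Cov_{k_b}(h_1,h_2)]$ is symmetric and nonnegative, and it shows that the kernel of $\mathcal H$ consists of the constants. The range has codimension one and lies in $B_0$, so $\mathcal H$ is an isomorphism of $B_0$. The inverse function theorem then supplies $V$ and $\K$ near any curve.

If this rule were logit with coefficient $\tilde\gamma$, then $\mathcal Hh$ would equal $\tilde\gamma(kh-k\int kh)$. Comparing the non-compact parts gives $\tilde\gamma=\gamma$. It follows that $\Var_b(\int k_bh)=0$ for all $h$, so $b$ is nonrandom up to an additive constant. Every other mixed logit therefore fails statements (b) and (c) of Theorem \ref{thm:iff}.

\end{document}
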